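\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\qed}{\begin{flushright}{\bf Q.E.D.}\end{flushright}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fg}{\mathfrak g}
\newcommand{\fgs}{\mathfrak g^*}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
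\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hA}{\widehat A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{{\bf Integrability of the Lie algebroids\\ associated to Poisson actions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The starting point of this note is a theorem of Lu \cite{lu}. Let $G$ be a connected Poisson Lie group with tangent Lie bialgebra $(\fg,\fgs)$ and double $\fd$. Given a Poisson action of $G$ on a Poisson manifold $P$, Lu combines the transformation Lie algebroid $P\times\fg$ and the cotangent Lie algebroid $T^*P$ into one Lie algebroid
\[
A=(P\times\fg)\bowtie T^*P .
\]
A Lie algebroid is {\bf integrable} if it is the Lie algebroid of a Lie groupoid, and $P$ is called integrable if $T^*P$ is. If $A$ is integrable, then so is $P$. The question treated here is whether the converse holds.

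\bigskip
The converse is known when $G$ is {\bf complete}, that is, when the dressing actions are globally defined. In that case a Lie groupoid for $A$ is described in \cite[Theorem 8.3]{lu}. See also Mokri \cite{mo} for matched pairs, and Fernandes and Iglesias Ponte \cite{fi} for the action of $G$ on the symplectic groupoid. The latter authors show that this action need not exist without completeness. Many groups of interest, such as the standard complex semisimple ones, are not complete.

Completeness has since been removed from neighbouring results. Bursztyn, Iglesias-Ponte and Lu \cite{bil} integrate all Poisson homogeneous spaces, and \'Alvarez \cite{al1} treats quotients. Meinrenken \cite{me} has extended the construction of $A$ to Dirac actions. In the recent work \cite{al2} on mixed products, however, the integrability of $A$ remains a hypothesis.

\bigskip
Let $D$ be the simply-connected Lie group of $\fd$, and set
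\[
Z=\{k\in D:\ \fgs\cap\Ad_k\fg\neq0\}.
\]
Completeness means that $Z$ is empty. We prove that $A$ is integrable if and only if $P$ is, in two situations. The first is that $Z$ has codimension at least $3$. The second is that the action is holomorphic, $\fd$ is reductive and $\fgs$ is solvable. The second covers every holomorphic Poisson action of a standard complex semisimple Poisson Lie group or of its Borel subgroup, although $Z$ is then a divisor.

\bigskip
We also prove that the converse is {\bf false} in general, even for free and proper actions. It fails for $SL(2,\R)$ with its standard Poisson structure. For Lie bialgebras that are abelian extensions, a class containing all bicrossproducts, we obtain the complete answer: the converse holds for all actions of $G$ exactly when $Z$ has codimension at least $3$. Thus the number $3$ is optimal. Further counterexamples show that neither ``holomorphic'' nor ``reductive'' can be dropped in the second situation.

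The theorems are stated in Section \ref{sec_main}, illustrated in Section \ref{sec_exam}, and proved in Sections \ref{sec_pos} and \ref{sec_neg}.

\section{Lie algebroids and monodromy}
\label{sec_mon}

We recall the results of Crainic and Fernandes \cite{cf1} that we need. Let $E$ be a Lie algebroid with anchor $\rho$, let $p$ be a point of its base, and let $\Lambda$ be the leaf through $p$.

\bigskip
\noindent{\bf Null vectors.} Call $v\in\ker\rho_p$ {\bf null} if the constant $E$-path $v$ is $E$-homotopic to the zero path. Such a homotopy is a Lie algebroid morphism $T[0,1]^2\to E$. Its base map sends the boundary of the square to $p$, so it is a sphere in $\Lambda$. The following are proved in \cite[Section 3 and Theorem 4.1]{cf1}.

\medskip
(M1) There is a homomorphism $\partial$ from $\pi_2(\Lambda,p)$ to the center of the simply-connected group of $\ker\rho_p$, compatible with restriction to open sets, such that $v$ is null if and only if $\exp v$ is in the image of $\partial$.

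\medskip
(M2) $E$ is integrable if and only if no sequence of non-zero null vectors converges to a point of the zero section.

\medskip
\noindent
(In \cite{cf1}, (M2) is stated for null vectors in the center of $\ker\rho_p$. By (M1), small null vectors are central.) Morphisms send null vectors to null vectors. Hence $E$ is integrable if it has a fiberwise injective morphism to an integrable Lie algebroid. Since spheres lift to coverings, integrability is unchanged by pulling back along a covering map. A holomorphic Lie algebroid is integrable if and only if its underlying real Lie algebroid is \cite{lsx}.

\begin{exam}\label{exam_S}{\em
The following example is of a type due to Weinstein \cite{we}. For $\K=\R$ or $\C$, let $\Sigma=\{x\in\K^3: x_1^2+x_2^2+x_3^2=1\}$, with its standard symplectic form $\omega$ and the deformation retraction $r(x)=\mathrm{Re}\,x/|\mathrm{Re}\,x|$ onto $S^2$. Let $S=\Sigma\times\K$ be the Poisson manifold with symplectic leaves $(\Sigma\times\{t\},\,e^{t^2}\omega)$. The monodromy of $S$ is the variation of symplectic area \cite{cf2}. So every class in $\pi_2(\Sigma\times\{t\})$ gives a null vector, and a null vector whose homotopy has base sphere $x:S^2\to\Sigma$ equals
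\begin{equation}\label{eq_area}
\pm\,8\pi\,\deg(r\circ x)\;t\,e^{t^2}\,dt .
\end{equation}
}\end{exam}

\section{Poisson Lie groups and Poisson actions}
\label{sec_poi}

Our conventions are those of \cite{lu}. We write tangent maps of translations in matrix notation, and $z^\ell$ denotes the left invariant vector field or $1$-form with value $z$ at $e$. Since $A$ depends only on the infinitesimal action, we take $G$ to be simply-connected unless stated otherwise.

\bigskip
\noindent{\bf The open cell.} Let $G^*$ be the simply-connected dual group. We use the same letters for elements of $G$ and $G^*$ and for their images in $D$. The set $Z$ is a proper analytic subset of $D$, being the zero set of a determinant. The $G^*\times G$-orbits in $D$ outside $Z$ are open. Hence
\[
\Omega=G^*G
\]
is the component of $D\setminus Z$ containing $e$, and the multiplication $G^*\times G\to\Omega$ is a covering map.

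\bigskip
\noindent{\bf The Lie algebroid $A$.} Let $\sigma$ be a Poisson action of $G$ on $(P,\pi)$. Define $\pi^\#$ and $\phi:T^*P\to\fgs$ by $(\beta,\pi^\#\alpha)=\pi(\beta,\alpha)$ and $(\phi(\alpha),x)=(\alpha,\sigma_x)$. By \cite[Theorem 4.1, Propositions 4.3 and 4.4]{lu}, the Lie algebroid $A=(P\times\fg)\oplus T^*P$ has anchor $\rho=-\sigma-\pi^\#$, it contains $T^*P$ as a Lie subalgebroid, and
\[
\Phi:A\longrightarrow\fd:\quad (x,\alpha)\longmapsto x+\phi(\alpha)
\]
is a Lie algebroid morphism. Moreover, $G$ acts on $A$ by automorphisms, this action is generated by the derivations $\{x,\cdot\}$ for $x\in\fg$, and $\Phi$ is $G$-equivariant.

The definitions of $A$ and $\Phi$ use only an anti-homomorphism $x\mapsto\sigma_x$ with $L_{\sigma_x}\pi=\sigma_{\delta(x)}$. When only this is given, we call $P$ a {\bf Poisson $\fg$-manifold}.

For $p\in P$, the Lie subalgebra $\fl_p=\Phi(\ker\rho_p)$ of $\fd$ is Lagrangian, i.e., $\fl_p^\perp=\fl_p$. Indeed, $y+\eta\in\fl_p^\perp$ if and only if the functional $(x,\alpha)\mapsto(\eta,x)+(\alpha,\sigma_y)$ has the form $(\beta,\sigma_x+\pi^\#\alpha)$ for some $\beta\in T_p^*P$. This says that $\eta=\phi(\beta)$ and $\sigma_y+\pi^\#\beta=0$.

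\bigskip
\noindent{\bf The Lie algebroid $\hA$.} Through $\Phi$, the Lie algebroid $A$ acts on $P\times D$. Let $\hA=A\times D$ be the action Lie algebroid. Its anchor is $a\mapsto(\rho(a),\Phi(a)^\ell)$, and left translations of $D$ are automorphisms of it. Let $\Lambda_p$ be its leaf through $(p,e)$, and let $\pr:\Lambda_p\to D$ be the projection. For $y\in\fl_p$ we have $(p,\exp y)\in\Lambda_p$, so left translation by $\exp y$ preserves $\Lambda_p$.

\begin{lem}\label{lem_lift}
Let $v\in A_p$ be null, with $\Phi(v)$ in a neighbourhood of $0$ on which $\exp$ is injective. Then $\Phi(v)=0$, and the homotopy lifts to $\hA$, so that $v$ is null in $\hA$ at $(p,e)$. If the homotopy lies in $T^*P$, the $D$-component of the lifted sphere lies in the image of $G^*$.
\end{lem}

\pf Composing the homotopy with $\Phi$ gives a flat connection on the square. It equals $k^{-1}dk$ for a map $k:[0,1]^2\to D$ which is $e$ on three sides and $t\mapsto\exp(t\Phi(v))$ on the fourth. So $\exp\Phi(v)=e$ and $\Phi(v)=0$, and $k$ gives the lift. For a homotopy in $T^*P$, the connection is $\fgs$-valued. \qed

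\section{The integrability of $A$}
\label{sec_main}

Codimensions are real unless stated otherwise, and the empty set has infinite codimension. In this section $G$ is any connected Poisson Lie group.

\begin{thm}\label{thm_pos}
Let $G$ act on $P$ by a Poisson action. Assume that either

(a) $Z$ has codimension at least $3$ in $D$, or

(b) $G$, $P$ and the action are holomorphic, $\fd$ is reductive, and $\fgs$ is solvable.

\noindent
Then $A=(P\times\fg)\bowtie T^*P$ is integrable if and only if $P$ is integrable.
\end{thm}

\begin{dfn}{\em
The Lie bialgebra $(\fg,\fgs)$ is an {\bf abelian extension} if $\fg$ has an abelian ideal $\fa$ whose annihilator $\fa^\perp$ is an abelian ideal of $\fgs$.
}\end{dfn}

\begin{thm}\label{thm_neg}
In each of the following cases there is a free and proper Poisson action of $G$ on an integrable Poisson manifold $P$ for which $A$ is not integrable.

(a) $(\fg,\fgs)$ is an abelian extension and $Z$ has codimension $1$ or $2$. If $G$ and $\fa$ are complex, $P$ and the action can be taken to be holomorphic.

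(b) $G=SL(2,\R)$ with the standard Poisson structure.

(c) $G=SL(2,\C)$, regarded as a real Poisson Lie group by means of the imaginary part of the standard Poisson structure.
\end{thm}

\begin{cor}\label{cor_iff}
Suppose that $(\fg,\fgs)$ is an abelian extension. Then $A$ is integrable for every Poisson action of $G$ on an integrable Poisson manifold if and only if $Z$ has codimension at least $3$.
\end{cor}

For a quasitriangular Lie bialgebra, \'Alvarez \cite[Theorem 1.1]{al2} shows that the mixed product \cite{lm} of two Poisson $G$-manifolds is integrable when both Lie algebroids $A$ are. Applying this to real parts, we get from Theorem \ref{thm_pos}:

\begin{cor}
If $G$ is a standard complex semisimple Poisson Lie group, the mixed product of two integrable holomorphic Poisson $G$-manifolds is integrable.
\end{cor}

\begin{rem}{\em
These results do not decide the question for every individual $G$. In particular, Theorem \ref{thm_pos}(b) does not cover the non-standard Belavin--Drinfeld structures, or the duals of the standard semisimple groups.
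}\end{rem}

\section{Examples}
\label{sec_exam}

\begin{exam}\label{exam_st}{\em
For the standard structure on a complex semisimple group, $\fd=\fg\oplus\fg$, with $\fg$ embedded diagonally and $\fgs\subset\fb_+\oplus\fb_-$. For its Borel subgroup, the double is the sum of $\fg$ and a Cartan subalgebra, and the dual is isomorphic to $\fb_-$. Theorem \ref{thm_pos}(b) applies to both. By Theorem \ref{thm_neg}(c), it does not extend to smooth actions.
}\end{exam}

\begin{exam}{\em
Let a Lie algebra $\fe$ be the vector space direct sum of two Lie subalgebras $\fe_1$ and $\fe_2$. The bicrossproduct Lie bialgebra \cite{ma} has
\[
\fd=\fe\ltimes\fe^*,\qquad \fg=\fe_1+\fe_1^\perp,\qquad \fgs=\fe_2+\fe_2^\perp .
\]
It is an abelian extension with $\fa=\fe_1^\perp$. If $E$ is the simply-connected group of $\fe$, then $Z$ is the preimage of $\{y\in E:\fe_2\cap\Ad_y\fe_1\neq0\}$.

Take $\fe=\mathfrak{so}(n+1,1)$, with $\fe_1$ parabolic and $\fe_2$ the opposite nilradical. Then $Z$ is the preimage of one point of the conformal sphere $S^n$, so it has codimension $n$. None of these groups is complete. By Corollary \ref{cor_iff}, integrability of $P$ implies that of $A$ for all actions exactly when $n\geq3$. The same construction with $\fe=\fsl_2(\C)$ gives a holomorphic counterexample with $\fgs$ solvable. So ``reductive'' cannot be dropped from Theorem \ref{thm_pos}(b).
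}\end{exam}

\section{Proof of Theorem \ref{thm_pos}}
\label{sec_pos}

If $A$ is integrable, so is its Lie subalgebroid $T^*P$. Assume from now on that $P$ is integrable. We first show that $\hA$ is integrable over the open cell, and then move spheres into the cell.

\begin{lem}\label{lem_cell}
The restriction of $\hA$ to $P\times\Omega$ is integrable.
\end{lem}

\pf Pull $\hA$ back along the covering map
\[
P\times G^*\times G\longrightarrow P\times\Omega:\quad (p,u,g)\longmapsto(g^{-1}p,\,ug).
\]
A constant section $x\in\fg$ now has anchor $(0,0,x^\ell)$. The derivations $\{x,\cdot\}$ generate the right action $(a,k)\cdot g=(g^{-1}a,kg)$ of $G$ on $\hA$, which becomes an action covering right translation in the last factor.

Over the slice $g=e$, the subbundle $E=T^*P\times G^*$ is a Lie subalgebroid, because $\Phi(T^*P)\subset\fgs$. Extend the sections of $E$ to $G$-invariant sections. The extensions commute with every $x\in\fg$, their anchors are tangent to all slices, and their brackets are the extensions of the brackets in $E$. So the pull-back is the product $E\times TG$. The projection $E\to T^*P$ is a fiberwise injective morphism, so $E$ is integrable. \qed

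Fix a compact neighbourhood $W\subset\Omega$ of $e$.

\begin{prop}\label{prop_move}
Suppose that for every $p\in P$, every class in $\pi_2(\Lambda_p,(p,e))$ has a representative $\gamma$ such that $c\cdot\pr(\gamma(S^2))\subset\Omega$ for some $c\in W$. Then $A$ is integrable.
\end{prop}

\pf Suppose that non-zero null vectors $v_\nu\in A_{p_\nu}$ converge to $0\in A_p$. For large $\nu$ they are null in $\hA$ at $(p_\nu,e)$, by Lemma \ref{lem_lift}. By (M1) and the hypothesis, $v_\nu$ is null in the restriction of $\hA$ to $P\times c_\nu^{-1}\Omega$ for some $c_\nu\in W$. Translating by $c_\nu$, we see that $v_\nu$ is null in $\hA|_{P\times\Omega}$ at $(p_\nu,c_\nu)$. A subsequence of $c_\nu$ converges in $W$. This contradicts Lemma \ref{lem_cell} and (M2). \qed

\noindent{\bf Proof of Theorem \ref{thm_pos}(a).} The set $Z$ is a countable union of submanifolds of codimension at least $3$. Given a smooth sphere $\gamma$ in $\Lambda_p$, the transversality theorem shows that $c\cdot\pr\circ\gamma$ misses $Z$ for almost every $c\in W$. It then lies in $\Omega$, since it passes through $c$. \qed

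In case (b) a generic sphere does meet $Z$. We remove the intersections using one-parameter subgroups of $\fl_p$. The next lemma imitates the argument that gives Gauss decompositions over rings of stable rank one.

\begin{lem}\label{lem_affine}
Let $\C$ act continuously on a connected complex manifold $\Lambda$. Let $\varphi$ and $a$ be holomorphic functions with $\varphi(t\cdot\lambda)=\varphi(\lambda)+t\,a(\lambda)$, and suppose that $\{\varphi=a=0\}$ has complex codimension at least $2$. Then $\pi_2(\{\varphi\neq0\})\to\pi_2(\Lambda)$ is onto, for any base point at which $\varphi\neq0$.
\end{lem}

\pf If $a\equiv0$, this is general position. Otherwise, let $\gamma$ be a based sphere, and choose a disc around the base point of $S^2$ on which $\varphi\circ\gamma\neq0$. After a small perturbation, $a\circ\gamma$ has finitely many zeros outside this disc, and $\varphi\circ\gamma\neq0$ at each of them.

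So there are finitely many disjoint closed discs on which $\varphi\circ\gamma\neq0$, whose interiors contain the base point and all zeros of $a\circ\gamma$. By extending a logarithm, choose a continuous $w:S^2\to\C\setminus\{0\}$ equal to $\varphi\circ\gamma$ on these discs. Put $t=0$ on the discs and $t=(w-\varphi\circ\gamma)/(a\circ\gamma)$ elsewhere. The sphere $s\mapsto t(s)\cdot\gamma(s)$ is homotopic to $\gamma$, and on it $\varphi=w\neq0$. \qed

Now let $\fd$ be complex reductive, and let $\fb$ be a Borel subalgebra containing $\fgs$. Then $\fn=[\fb,\fb]=\fb^\perp\subset\fgs$, so $\fgs$ is an ideal of $\fb$. For a simple root $\alpha$, let $\fp_\alpha\supset\fb$ be the minimal parabolic subalgebra, with nilradical $\fu_\alpha=\fp_\alpha^\perp$. Write $\fp_\alpha/\fu_\alpha=\fsl_2\oplus\fz$, with $\fz$ the center. Let $B$ and $P_\alpha$ be the corresponding connected subgroups of $D$. The following facts can also be read off from Delorme's classification \cite{de}.

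\begin{lem}\label{lem_lag}
Let $\fm$ be a complex Lagrangian subalgebra of $\fd$.

(1) $\Ad_c\fm\cap\fn=0$ for all $c$ outside a proper analytic subset of $D$.

(2) The image $\bar\fm$ of $\fm\cap\fp_\alpha$ in $\fsl_2\oplus\fz$ contains exactly one line of nilpotent elements of $\fsl_2$.
\end{lem}

\pf (1) It suffices to find one such $c$. By Borel's fixed point theorem, the closure of the orbit of $\fm$ in the Grassmannian contains a Lagrangian subalgebra $\fm_0$ normalized by the opposite Borel subalgebra. If $\fm_0\cap\fn\neq0$, then $\fm_0$ contains a positive root vector $e_\beta$. It then contains $[e_{-\beta},[e_{-\beta},e_\beta]]$, a non-zero multiple of $e_{-\beta}$, which contradicts isotropy. So $\fm_0\cap\fn=0$, and the same holds for nearby conjugates of $\fm$.

(2) The subalgebra $\bar\fm$ is Lagrangian in the orthogonal sum $\fsl_2\oplus\fz$. Its dimension is $(3+\dim\fz)/2$, while $\dim(\bar\fm\cap\fz)\leq(\dim\fz-1)/2$. So its projection to $\fsl_2$ has dimension at least $2$. The derived algebra of this projection is $[\bar\fm,\bar\fm]$, which is isotropic. Hence the projection is a Borel subalgebra of $\fsl_2$, and $\bar\fm$ contains its nilradical. \qed

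\noindent{\bf Proof of Theorem \ref{thm_pos}(b).} We first describe $Z$. The set of $k$ with $\fn\cap\Ad_k\fg=0$ is connected and is a union of open $B\times G$-orbits, so it equals $BG$. It contains $D\setminus Z$. It is also contained in $D\setminus Z$, because $B$ normalizes $\fgs$. Therefore
\[
\Omega=D\setminus Z=\{k:\ \fn\cap\Ad_k\fg=0\}.
\]
Thus $Z$ is the preimage of a divisor in the flag variety $B\backslash D$. By Lemma \ref{lem_lag}(2), applied to $\Ad_k\fg$ with $k\in\Omega$, the projective line $B\backslash P_\alpha k$ meets this divisor in exactly one point. For generic $k$ the intersection is transverse.

Let $Z_1,\dots,Z_N$ be the irreducible components of $Z$. By the Borel--Weil theorem, $Z_i$ is the zero set of a matrix coefficient $F_i(k)=\la\xi_i,kv_i\ra$, where $\xi_i$ is a highest weight vector of some weight $\lambda_i\neq0$. The number $\la\lambda_i,\alpha^\vee\ra$ is the intersection number of $Z_i$ with the above lines. Hence $\sum_i\la\lambda_i,\alpha^\vee\ra=1$ for every $\alpha$. We can thus choose simple roots $\alpha_i$ with
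\[
\la\lambda_j,\alpha_i^\vee\ra=\delta_{ij}.
\]
The set $Z_i'=\{k:P_{\alpha_i}k\subset Z_i\}$ is a proper analytic subset of $Z_i$, so its complex codimension in $D$ is at least $2$.

Fix $p\in P$. The leaf $\Lambda_p$ is a connected complex manifold, and $\pr$ is holomorphic. By Lemma \ref{lem_lag}(1) and the transversality theorem, we can choose $c\in W$ such that $\Ad_c\fl_p\cap\fn=0$ and each $(c\cdot\pr)^{-1}(Z_i')$ has complex codimension at least $2$ in $\Lambda_p$. Put $\varphi_i=F_i(c\cdot\pr)$.

By Lemma \ref{lem_lag}(2), there is $y_i\in\fl_p$ such that $y_i'=\Ad_cy_i$ lies in $\fp_{\alpha_i}$ and projects to a non-zero nilpotent element of $\fsl_2$. By the choice of $c$, we have $y_i'\notin\fn$. The $\fp_{\alpha_i}$-module generated by $\xi_j$ has dimension $1+\delta_{ij}$, and $\fu_{\alpha_i}$ kills it. So $y_i'\xi_j=0$ for $j\neq i$, while $(y_i')^2\xi_i=0$ and the vectors $\xi_i$, $y_i'\xi_i$ span the module for $j=i$.

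Let $\C$ act on $\Lambda_p$ through left translation by $\exp(ty_i)$. This action fixes $\varphi_j$ for $j\neq i$, and
\[
\varphi_i(t\cdot\lambda)=\varphi_i(\lambda)+t\,a_i(\lambda),\qquad
\{\varphi_i=a_i=0\}=(c\cdot\pr)^{-1}(Z_i'),
\]
where $a_i=-\la y_i'\xi_i,(c\cdot\pr)v_i\ra$. Apply Lemma \ref{lem_affine} to the connected invariant open set $\{\varphi_1\cdots\varphi_{i-1}\neq0\}$, for $i=1,\dots,N$ in turn. It follows that every class in $\pi_2(\Lambda_p,(p,e))$ has a representative on which no $\varphi_i$ vanishes. Proposition \ref{prop_move} now applies. \qed

\section{Proof of Theorem \ref{thm_neg}}
\label{sec_neg}

The manifold $P$ will be an open subset of $Q\times S$, where $S$ is as in Example \ref{exam_S}. It is chosen so that the spheres of $S$ survive in the leaves of $A$ but not in the symplectic leaves. We first construct $Q$. In the holomorphic case, $Q$ and $S$ are complex, and the auxiliary maps that only serve to define the open subset are smooth.

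\bigskip
\noindent{\bf Semi-direct products.} Let $\fl\subset\fd$ be a Lagrangian subalgebra, and let $L\subset D$ be its connected subgroup. Let $X$ be a Poisson $\fg$-manifold or a Poisson $\fgs$-manifold. In both cases its Lie algebroid $A_X$ maps to the same double $\fd$. Given $\mu:X\to D$, we say that $(X,\mu)$ is {\bf of type $\fl$} if $(\rho,\Phi)$ maps $A_X$ isomorphically onto
\[
\{(v,z)\in TX\times\fd:\ \Ad_\mu^{-1}z+\mu^{-1}d\mu(v)\in\fl\}.
\]
In that case we have the following two consequences.

\medskip
(T1) Along each leaf of $\hA_X$, the coset $k\,\mu(q)L$ is constant, where $(q,k)\in X\times D$.

(T2) The anchor has a splitting $\iota:TX\to A_X$ that is a Lie algebroid morphism. It is defined by $\Phi(\iota v)=-d\mu(v)\mu^{-1}$, and it is a morphism by the Maurer--Cartan equation.

\medskip
The Poisson structure in the next lemma is the semi-direct product of \cite{luth}; see \cite[Example 4.7]{lm}. We verify it in our sign conventions.

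\begin{lem}\label{lem_semi}
Let $(X,\pi_X,\tau)$ be a Poisson $\fgs$-manifold, and let $e_i$ and $e^i$ be dual bases of $\fg$ and $\fgs$. Then
\[
\pi=\pi_G+\pi_X+\sum_i\tau_{e^i}\wedge e_i^\ell
\]
is a Poisson structure on $G\times X$, and left translation is a Poisson action of $G$. If $(X,\mu)$ is of type $\fl$, then so is $G\times X$ with the map $(g,q)\mapsto g\mu(q)$. The same holds with $G$ and $G^*$ interchanged.
\end{lem}

\pf Write $\tau_i=\tau_{e^i}$. Let $a,a'$ be functions on $G$, and let $b,b'$ be functions on $X$. Up to sign, the Jacobiators of $(b,a,a')$ and $(a,b,b')$ are
\begin{gather*}
\sum_i(\tau_ib)\,(L_{e_i^\ell}\pi_G)(da,da')+\sum_{i,j}([\tau_i,\tau_j]b)\,(e_i^\ell a)(e_j^\ell a'),\\
-\sum_i(e_i^\ell a)\,(L_{\tau_i}\pi_X)(db,db')+\sum_{i,j}(\tau_ib)(\tau_jb')\,[e_i,e_j]^\ell a .
\end{gather*}
The first vanishes because $L_{x^\ell}\pi_G=\delta(x)^\ell$ and $\tau$ is an anti-homomorphism. The second vanishes because $\tau$ is a Poisson action. So $\pi$ is Poisson. Left translation is a Poisson action since $\pi-\pi_G$ is left invariant.

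Let $\psi:T^*X\to\fg$ be the transpose of $\tau$. The anchor of $(x,\eta^\ell,\beta)\in A_{G\times X}$ at $(g,q)$ has components
\[
v_G=-xg-\pi_G^\#\eta^\ell+g\,\psi(\beta),\qquad v_X=-\tau_\eta-\pi_X^\#\beta=\rho_X(\eta,\beta),
\]
and its image under $\Phi$ is $z=x+\phi(\eta^\ell)$. The formula for the action of $G$ on $\fd$ in \cite[Section 3]{lu} reads $\Ad_g\eta=\phi(\eta^\ell)-(\pi_G^\#\eta^\ell)g^{-1}$. It gives
\[
\Ad_g^{-1}z+g^{-1}v_G=\eta+\psi(\beta)=\Phi_X(\eta,\beta).
\]
The map $(x,\eta^\ell,\beta)\mapsto(v_G,(\eta,\beta))$ is an isomorphism onto $T_gG\oplus(A_X)_q$, so the assertion about type follows. \qed

Suppose now that $\fl=\fl_{p_0}$ for a point $p_0$ of a Poisson homogeneous $G$-space. On a connected neighbourhood $X$ of $p_0$, choose $\mu_0:X\to G$ with $\mu_0(p)p_0=p$ and $\mu_0(p_0)=e$. Then $(X,\mu_0)$ is a Poisson $\fg$-manifold of type $\fl$. Indeed, $\Phi$ maps $\ker\rho_p$ isomorphically onto $\Ad_{\mu_0(p)}\fl$, and the element $-d\mu_0(v)\mu_0^{-1}\in\fg$ has anchor $v$.

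Applying Lemma \ref{lem_semi} $2n$ times, we get a Poisson $G$-manifold of type $\fl$,
\[
Q=(G\times G^*)^n\times X=G\times M,\qquad \mu=g_nu_n\cdots g_1u_1\,\mu_0(p),
\]
where $G$ acts on the first factor and $M$ is connected. Define $f:M\to D$ by
\[
\mu(g,m)=g\,f(m)^{-1}.
\]
For $n\geq2$, the map $f$ is a submersion and its image contains $\Omega^{n-1}$.

Let $\Delta\subset\C$ be the closed unit disc. Any smooth map $\eta:\Delta\to D$ has the form $f\circ h$, with $h$ smooth, once $n$ is large enough. To see this, write $\eta(s)$ as the product of $\eta(0)$ and the factors $\eta((j-1)s/J)^{-1}\eta(js/J)$ for $j=1,\dots,J$. For large $J$ these factors are close to $e$, so they lift smoothly to $G^*\times G$. The constant $\eta(0)$ is a product of elements of $\Omega$.

\bigskip
\noindent{\bf Barriers.}

\begin{dfn}\label{dfn_bar}{\em
A {\bf barrier} for a subset $C\subset D$ is a smooth map $h:\Delta\to M$, together with an open neighbourhood $V\subset\Delta\times M$ of its graph, having the following property. For each $c\in C$ there is a continuous function $\theta:L\times V\to\C$ such that

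(1) $\theta(l,s,m)=0$ implies $c\,l\,f(m)\notin\Omega$;

(2) $\mathrm{Re}\,(\bar s\,\theta(l,s,m))>0$ when $|s|=1$.
}\end{dfn}

\begin{prop}\label{prop_bar}
Suppose that every compact subset of $\mu(Q)$ is covered by finitely many sets that have barriers. Then there is a $G$-invariant open set $P\subset Q\times S$ such that $P$ is integrable and $A$ is not.
\end{prop}

\pf Here $G$ acts trivially on $S$. So for any invariant open set $P$, the Lie algebroids $A$ and $T^*P$ are the restrictions of the products $A_Q\times T^*S$ and $T^*Q\times T^*S$.

Choose compact sets $Q_1\subset Q_2\subset\cdots$ whose interiors exhaust $Q$. Choose disjoint open balls $I_j\subset\K$ centered at $1/j$, with $0\notin\bar I_j$. Fix $m_0\in M$, and let $s_0$ be the north pole of $S^2$.

For each $j$, cover $\mu(Q_j)$ by finitely many sets with barriers. Embed the discs of these barriers disjointly in the open southern hemisphere. As $M$ is connected, there is a smooth map $h_j:S^2\to M$ which extends the maps $h$ of these barriers and has $h_j(s_0)=m_0$. Let $V_j$ be the set of $(s,m)\in S^2\times M$ such that, if $s$ lies in one of these discs, then $(s,m)$ lies in the corresponding $V$. It is an open neighbourhood of the graph of $h_j$. Let $P$ be the open set of $(g,m,x,t)\in Q\times S$ such that
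\[
r(x)\text{ is in the open northern hemisphere,}\quad\text{or}\quad t\in I_j\text{ and }(r(x),m)\in V_j\text{ for some }j.
\]

We first show that $A$ is not integrable. Put $q_j(x,t)=(e,h_j(r(x)))\in Q$. By (T2), the map
\[
T^*(\Sigma\times I_j)\longrightarrow A:\quad\beta\longmapsto(\iota\circ dq_j\circ\rho(\beta),\ \beta)
\]
is a morphism of real Lie algebroids, and its base map takes values in $P$. By (\ref{eq_area}), the vector $(0,\,8\pi j^{-1}e^{1/j^2}dt)$ is therefore null in $A$ at $(e,m_0,s_0,1/j)$. These vectors converge to zero at the point $(e,m_0,s_0,0)$ of $P$. So $A$ is not integrable, by (M2).

Now suppose that non-zero null vectors $(v_\nu',v_\nu'')$ of $T^*P$, at points $(q_\nu,x_\nu,t_\nu)$, converge to a point of the zero section. For large $\nu$, Lemma \ref{lem_lift} gives $\Phi(v_\nu')=0$. Hence $v_\nu'=0$, since $(\rho,\Phi)$ is injective on $A_Q$, and so $v_\nu''\neq0$.

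Let $(g(s),m(s),x(s),t_\nu)$, for $s\in S^2$, be the base sphere of the $\nu$-th homotopy, and put $y=r\circ x:S^2\to S^2$. By (\ref{eq_area}), we have $\deg y\neq0$ and $t_\nu\to0$. As $y$ is onto, $t_\nu\in I_j$ for some $j=j(\nu)$, and $j(\nu)\to\infty$. Fix $\nu$ so large that $q_\nu\in Q_{j(\nu)}$, and put $c=\mu(q_\nu)$.

By Lemma \ref{lem_lift} and (T1), there are continuous maps $u:S^2\to G^*$ and $l:S^2\to L$ with $u(s)\,\mu(g(s),m(s))=c\,l(s)$. Thus
\begin{equation}\label{eq_in}
c\,l(s)\,f(m(s))=u(s)g(s)\in\Omega\qquad\text{for all }s\in S^2 .
\end{equation}
One of the barriers used for $V_j$ applies to $c$. Let $\Delta\subset S^2$ be its disc. By the definition of $P$, the function $\Theta(s)=\theta(l(s),y(s),m(s))$ is defined on $y^{-1}(\Delta)$. By (\ref{eq_in}) and condition (1), it has no zeros. By condition (2), the linear homotopy from $y$ to $\Theta$ has no zeros on $y^{-1}(\partial\Delta)$. So the Brouwer degree of $y$ on $y^{-1}(\mathrm{int}\,\Delta)$ over the center of $\Delta$ is zero. This degree is $\pm\deg y$, a contradiction. Hence $P$ is integrable. \qed

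The action of $G$ on this $P$ is free and proper. For a quotient $G/\Gamma$ of the simply-connected Poisson Lie group $G$, the discrete central subgroup $\Gamma$ acts on $P$ by Poisson diffeomorphisms, and we replace $P$ by $P/\Gamma$. It remains to find barriers in the three cases.

\bigskip
\noindent{\bf Proof of Theorem \ref{thm_neg}(a).} Take the Poisson homogeneous space $G/\exp\fa$, for which $\fl=\fa+\fa^\perp$ by \cite[Example 4.11]{lu}, and take $n=3$. The formula for the bracket of $\fd$ shows that $\fl$ is an abelian ideal. So $L=\exp\fa^\perp\cdot\exp\fa$ is normal in $D$, and $L\Omega=G^*LG=\Omega$. Hence $c\,l\,f(m)\in\Omega$ if and only if $cf(m)\in\Omega$.

Let $c\in\mu(Q)$. The set $U=cf(M)$ is open and connected, and it meets $\Omega$. It contains $cY$, where $Y=\Omega^{-1}\Omega=GG^*G$. We claim that $Z\cap U$ has codimension at most $2$.

Suppose not. Then $U\setminus Z$ is connected, so it lies in $\Omega$, and $cY\subset\bar\Omega$. Consequently
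\[
YY=(cY)^{-1}(cY)\subset\bar\Omega^{-1}\bar\Omega\subset\bar Y .
\]
So $\bar Y$ is a semigroup containing a neighbourhood of $e$, and $\bar Y=D$. Then $\bar\Omega=D$, so $\Omega k$ meets $\Omega$ for every $k\in D$. This means that $Y=D$, and hence $U=D$. So $Z$ has codimension at least $3$, contrary to the assumption. The claim is proved.

By the claim, there is a submersion $\zeta$ from an open subset of $U$ to $\C$ such that $\zeta^{-1}(0)$ is non-empty and contained in $Z$. As $f$ is a submersion, there are $\varepsilon>0$ and $h:\Delta\to M$ with $\zeta(cf(h(s)))=\varepsilon s$. For $c'$ near $c$ and $V$ small, the function $\theta=\zeta(c'f(m))$ satisfies (1) and (2) for $c'$. So every point of $\mu(Q)$ has a neighbourhood with a barrier. \qed

\noindent{\bf Proof of Theorem \ref{thm_neg}(b).} Here $G$ is the universal cover of $SL(2,\R)$, $D=G\times G$, and the Manin triple is the real form of that in Example \ref{exam_st}. Take the homogeneous space to be a point, so that $L=G$.

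The translation number $\mathrm{rot}:G\to\R$ of the action on the universal cover of $\R P^1$ is continuous and onto, and $|\mathrm{rot}(ab)-\mathrm{rot}(a)-\mathrm{rot}(b)|\leq1$; see \cite{gh}. It vanishes on the connected subgroups with Lie algebras $\fb_\pm$, since these have fixed points. So the function $R(a,b)=\mathrm{rot}(a)-\mathrm{rot}(b)$ on $D$ is additive up to an error of $2$, and it vanishes on $G$ and on $G^*$. Hence $|R|\leq2$ on $\Omega$, and
\[
c\,l\,f(m)\in\Omega\quad\Longrightarrow\quad|R(c)+R(f(m))|\leq6 .
\]
Take $n$ so large that there are $m_\pm\in M$ with $\pm R(f(m_\pm))>6$. Then $h\equiv m_\pm$ and $V=\Delta\times\{\pm R\circ f>6\}$ form a barrier for $\{c:\pm R(c)\geq0\}$, with $\theta=s$. These two sets cover $D$. \qed

\noindent{\bf Proof of Theorem \ref{thm_neg}(c).} Now $D=SL(2,\C)\times SL(2,\C)$, and the scalar product on $\fd$ is a real multiple of $\mathrm{Im}\,(\mathrm{tr}\,xx'-\mathrm{tr}\,yy')$. The subalgebra $\fl=\fsl_2(\R)\oplus\fsl_2(\R)$ is Lagrangian and meets $\fg$ in $\fsl_2(\R)$. By Drinfeld's theorem \cite{dr}, it comes from a Poisson homogeneous structure on $SL(2,\C)/SL(2,\R)$.

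The two factors of $G^*$ fix the points $\infty$ and $0$ of $\C P^1$, respectively. So $(k_1,k_2)\in\Omega$ implies $k_1^{-1}\infty\neq k_2^{-1}0$. Write $c=(c_1,c_2)$, $l=(l_1,l_2)$ and $f(m)=(f_1,f_2)$. Then $c\,l\,f(m)\in\Omega$ implies
\[
f_1^{-1}w_1\neq f_2^{-1}w_2,\qquad\text{where } w_1=l_1^{-1}c_1^{-1}\infty,\quad w_2=l_2^{-1}c_2^{-1}0 .
\]
As $l$ varies, each $w_i$ stays in one of the two closed hemispheres $H_i$ bounded by $\R P^1$. Cover $D$ by four sets $C$, according to the pair $(H_1,H_2)$ determined by $c$.

For one such $C$, choose $y_i\in SL(2,\C)$ mapping $H_i$ onto the closed unit disc, and let $T_z\in SL(2,\C)$ be the translation by $z$. For $n$ large, there is $h:\Delta\to M$ with $f(h(s))^{-1}=(T_{4s}\,y_1,\ y_2)$. Put
\[
\theta=f_1^{-1}w_1-f_2^{-1}w_2 .
\]
On the graph of $h$ we have $|\theta-4s|\leq2$. As the $H_i$ are compact, $\theta$ is finite and satisfies $|\theta-4s|<3$ on $L\times V$, for a small $V$ independent of $c\in C$. So (1) and (2) hold. \qed

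\end{document}
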